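\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{exa*}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}

\title{Cup products and cohomological invariants of algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, away from the primes $2$ and $3$, every normalized degree $4$ cohomological invariant of a torus over an arbitrary field is a sum of three explicit cup products, and we identify the group of relations. With no prime excluded, we prove that the fourth unramified cohomology group of a torus over a local or global field is finite modulo constants. For a prime $p\ge 5$ and a torus with $p$-retract rational classifying space, we give a closed formula for the $p$-primary invariants in every degree and with values in every cycle module. The hypothesis on the classifying space is necessary when $p$ is not the characteristic.
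\end{abstract}

\section{Introduction}

Let $T$ be a torus over a field $F$, with character lattice $\widehat T$ and cocharacter lattice $T_*$. Given a functor $H$ from field extensions of $F$ to abelian groups, the group $\Inv(T,H)$ of invariants consists of the maps $H^1(K,T)\to H(K)$ that are natural in $K$ \cite{GMS}. For $H=H^d(-,\Q/\Z(j))$ it is written $\Inv^d(T,\Q/\Z(j))$. The subscript $norm$ denotes the invariants that vanish on the trivial torsor.

Colliot-Th\'el\`ene \cite{CT} asked for a description of the unramified cohomology of a torus in terms of its characters. Blinstein and Merkurjev \cite{BM} reduced this problem to the invariants of flasque tori, and treated degree $3$. In degree $4$, Demarche and Long \cite{DL} obtained, over a perfect field, an exact sequence
\begin{equation}\label{DL}
0\to A^2(BT,K_3^M)\to \bar H^5_\et(BT,\Z(3))\to \Inv^4(T,\Q/\Z(3))_{norm}\to I\to 0,
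\end{equation}
where $I$ is the kernel of the \'etale cycle map on $\CH^3(BT)$. They describe the second term by Galois cohomology. The groups $A^2(BT,K_3^M)$ and $I$ are left undetermined, so \eqref{DL} gives neither generators for the invariants nor a bound on their number.

We replace \eqref{DL} by a presentation with explicit generators. Choose an exact sequence
\begin{equation}\label{res}
1\longrightarrow T\longrightarrow P\xrightarrow{\ \pi\ } S\longrightarrow 1
\end{equation}
with $P$ quasi-trivial and $S$ coflasque, so that $H^1(K,T)=S(K)/\pi P(K)$. For a lattice $N$ write $N(m)=N\otimes\Z(m)$. The Koszul differential $\kappa:\Lambda^q\widehat S\to\widehat P\otimes\Lambda^{q-1}\widehat S$ defines groups
\[
J_q=\ker\left(H^{5-q}_\et\big(F,\Lambda^q\widehat S(3-q)\big)\xrightarrow{\ \kappa\ }H^{5-q}_\et\big(F,\widehat P\otimes\Lambda^{q-1}\widehat S(3-q)\big)\right),\qquad q=1,2,3.
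\]
Thus $J_1\simeq H^3_\et(F,\widehat T(2))$ and $J_2\subset H^2(F,\Lambda^2\widehat S\otimes F_{sep}^*)$, while $J_3$ is a finite group computed from the lattices alone. For $\alpha\in J_q$ and $s\in S(K)=H^1_\et(K,S_*(1))$, the determinant pairing $\Lambda^q\widehat S\otimes S_*^{\otimes q}\to\Z$ gives a class
\[
\theta(\alpha)(s)=\alpha\cup s^{\cup q}\in H^5_\et(K,\Z(3))=H^4(K,\Q/\Z(3)).
\]
Let $e(T)$ be the least $e\ge1$ such that multiplication by $e$ on $S$ factors through a quasi-trivial torus. A prime $p$ divides $e(T)$ exactly when $BT$ is not $p$-retract rational.

\begin{thmA}
Let $T$ be a torus over an arbitrary field $F$.
\begin{enumerate}
\item[(a)] There is an exact sequence
\[
0\to A^2(S,K_3^M)[\tfrac16]\to (J_1\oplus J_2\oplus J_3)[\tfrac16]\xrightarrow{\ \theta\ }\Inv^4(T,\Q/\Z(3))_{norm}[\tfrac16]\to0 .
\]
\item[(b)] The group on the left is killed by $e(T)^3$.
\item[(c)] The whole group $\Inv^4(T,\Q/\Z(3))_{norm}$ is finite if $F$ is a local field, and also if $F$ is a global field and $T$ is flasque.
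\end{enumerate}
\end{thmA}

The characteristic is not inverted in this statement. In characteristic zero, (a) identifies $I[\frac16]$ with a quotient of $J_3[\frac16]$, and gives $I[\frac1{6e(T)}]\simeq J_3[\frac1{6e(T)}]$ (Corollary \ref{corI}). Part (c) implies the finiteness of the fourth unramified cohomology, modulo constants, of every torus over a local or global field (Corollary \ref{cornr}).

The second theorem concerns all degrees. Let $M$ be a cycle module \cite{Ro}. Write $\Alt^q(H^1(-,T_*),M)$ for the group of families of alternating multi-additive maps $H^1(E,T_*)^q\to M(E)$, indexed by the finite separable extensions $E/F$, that commute with restriction and satisfy the projection formula (see \S\ref{sec:inv}).

\begin{thmB}
Let $T$ be a torus over an arbitrary field $F$, and $M$ a cycle module over $F$ on which $6$ is invertible. For every $n$ there is a natural homomorphism
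\[
r:\Inv(T,M_n)\longrightarrow\bigoplus_{q\ge0}\Alt^q\big(H^1(-,T_*),M_{n-q}\big)
\]
with the following properties.
\begin{enumerate}
\item[(a)] Its kernel consists of the invariants that vanish on all $R$-trivial points of $S$.
\item[(b)] It is an isomorphism if $e(T)$ is invertible on $M$.
\item[(c)] If a prime $p\ge5$ different from $\mathrm{char}\,F$ divides $e(T)$, then $r$ is not injective for some $M$ killed by a power of $p$.
\end{enumerate}
\end{thmB}

In particular, for $p\ge5$ prime to $e(T)$ and different from $\mathrm{char}\,F$, and for all $d$ and $j$,
\[
\Inv^d(T,\Q_p/\Z_p(j))\simeq\bigoplus_{q=0}^d\Alt^q\big(H^1(-,T_*),H^{d-q}(-,\Q_p/\Z_p(j-q))\big).
\]

These results do not fully answer Colliot-Th\'el\`ene's question in degree $4$. We have not been able to decide whether $A^2(S,K_3^M)[\frac16]$ vanishes for every coflasque torus $S$, that is, whether $\theta$ is always an isomorphism. At the primes $2$ and $3$ we obtain Proposition \ref{lift} and the finiteness statements, but no closed formula.

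The main point in the proof of Theorem A is to work on $S$ rather than on $BT$. Since $K_0(S)=\Z$, the Chow groups of $S$ of small codimension almost vanish. The computation of $K_0$ of tori is due to Merkurjev and Panin \cite{MP}, and a coflasque lattice and its exterior square were used in degree $3$ by Merkurjev \cite{Me}. Theorem B is modelled on Serre's computation for $(\Z/2)^n$ in \cite{GMS}, and rests on a reciprocity argument (Lemma \ref{key}). The additive invariants of the group of points of a quasi-trivial torus were found by Merkurjev, Parimala and Tignol \cite{MPT}. For tori resolved by special tori, the Chow ring of $BT$ was determined by Sala \cite{Sa}.

\section{Preliminaries}

\subsection{Algebraic tori}\label{sec:tori}

Let $\Gamma=\mathrm{Gal}(F_{sep}/F)$. For a torus $R$ and an extension $E/F$, put $R_*(E)=\mathrm{Hom}_E(\Gm,R_E)$. The torus $R$ is flasque (resp.\ coflasque) if $H^1(E,R_*)=0$ (resp.\ $H^1(E,\widehat R)=0$) for all finite separable $E/F$.

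Fix a finite Galois extension $L/F$ that splits $T$, with group $G$. By \cite[Lemme 3]{CTS} we may choose \eqref{res}, together with a resolution
\begin{equation}\label{flres}
1\longrightarrow Q\longrightarrow P'\longrightarrow S\longrightarrow1
\end{equation}
where $Q$ is flasque and $P'$ is quasi-trivial, so that all these tori split over $L$. (For a given sequence \eqref{res}, one enlarges $L$.) We have $H^1(E,T_*)=S_*(E)/\pi P_*(E)$, and the maps $\widehat P^H\to\widehat T^H$, for $H\subset G$, and $P'_*(E)\to S_*(E)$ are onto.

Since $\mathrm{Ext}^1(\widehat Q,N)=0$ for every permutation lattice $N$, the integer $e(T)$ is the order of the class of \eqref{flres} in $\mathrm{Ext}^1_G(\widehat Q,\widehat S)$. Hence multiplication by $e(T)$ on $S$ factors through $P'\to S$. As $S$ is coflasque, $p\nmid e(T)$ if and only if $\widehat Q$ is $p$-locally a direct summand of a permutation lattice. By \cite[Proposition 3.1]{Sc} this means that $S$, which is stably birational to $BT$, is $p$-retract rational.

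Over a cyclic group, flasque and coflasque lattices are direct summands of permutation lattices, by a theorem of Endo and Miyata \cite[Proposition 2]{CTS}. In particular $p\nmid e(T)$ if the Sylow $p$-subgroups of $G$ are cyclic.

\subsection{Cohomological invariants}\label{sec:inv}

Let $M$ be a cycle module over $F$. We use the groups $A^i(X,M)$ of \cite{Ro}, with their localization sequences, homotopy invariance and pull-backs for morphisms of smooth varieties. The pull-back of $x\in A^0(X,M)$ to a point $s$ is written $x(s)$. Let $\mu,p_2:P\times S\to S$ be the action and the projection. The next lemma is a case of a description due to Rost and Totaro (see \cite{GMS}).

\begin{lem}\label{bal}
Evaluation identifies $\{x\in A^0(S,M):\mu^*x=p_2^*x\}$ with $\Inv(T,M)$.
\end{lem}
\begin{proof}
Such a class defines an invariant, and is recovered as its value at the generic point of $S$. Conversely, let $x\in M(F(S))$ be the generic value of an invariant $i$. Then $\mu^*x=p_2^*x$ in $M(F(P\times S))$. For a prime divisor $D\subset S$, the class $\mu^*x$ is unramified along $P\times D$, because $\mu(P\times D)=S$. So $\partial_Dx$ dies in the purely transcendental extension $F(D)(P)$, and is therefore zero. Thus $x\in A^0(S,M)$.

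Let $s\in S(K)$, and let $u$ be the generic point of $P_K$. The point $\pi(u)s$ lies over the generic point of $S$. Hence $i(s)=i(\pi(u)s)=x(\pi(u)s)=x(s)$ in $M(K(P))$, and so $i(s)=x(s)$ in $M(K)$.
\end{proof}

The same description holds for the coefficients $\Q/\Z(j)$ in any characteristic, with $A^0(S,M)$ replaced by $H^0(S,\mathcal H^d(\Q/\Z(j)))$. This is \cite[Theorem 3.4]{BM}, applied to the classifying torsor $P\to S$.

Let $\mathcal D$ be one of the functors $E\mapsto R_*(E)$ or $E\mapsto H^1(E,T_*)$ on finite separable extensions of $F$. An element of $\Alt^q(\mathcal D,M)$ is a family of alternating multi-additive maps $f_E:\mathcal D(E)^q\to M(E)$. We require, for every $F$-embedding $E\to E'$, that $f$ commute with restriction and that
\[
f_E(\cores\lambda_1,\lambda_2,\dots,\lambda_q)=\cores f_{E'}(\lambda_1,\res\lambda_2,\dots,\res\lambda_q)
\]
for $\lambda_1\in\mathcal D(E')$ and $\lambda_2,\dots,\lambda_q\in\mathcal D(E)$. We put $\Alt^0(\mathcal D,M)=M(F)$.

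\subsection{Motivic cohomology}

Let $X$ be a smooth $F$-variety. Motivic cohomology without a subscript is taken in the Zariski topology. We have $H^{2n}(X,\Z(n))=\CH^n(X)$ and $H^{2n-1}(X,\Z(n))=A^{n-1}(X,K_n^M)$. If $t$ is the coordinate on $\Gm$, then
\begin{equation}\label{Gm}
H^i(\Gm\times X,\Z(n))=H^i(X,\Z(n))\oplus\{t\}\cup H^{i-1}(X,\Z(n-1)).
\end{equation}
In particular $H^5(\Gm^q,\Z(3))=0$ over any field.

Let $\varepsilon$ be the morphism from the \'etale site to the Zariski site. The Beilinson--Lichtenbaum conjecture, proved in \cite{Vo} and \cite{GL}, states that $\Z(n)\simeq\tau_{\le n+1}R\varepsilon_*\Z(n)_\et$. The next cohomology sheaf is $\mathcal H^{n+1}(\Q/\Z(n))$, and its sections inject into the cohomology of the function field (see \cite{Ka}). For $n=3$ we get an exact sequence
\begin{equation}\label{BL}
0\to H^5(X,\Z(3))\to H^5_\et(X,\Z(3))\to H^0(X,\mathcal H^4(\Q/\Z(3)))\to\CH^3(X).
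\end{equation}
So $H^5(X,\Z(3))$ is the group of \'etale classes that vanish at the generic point.

Let $N$ be a $G$-lattice. The cone of $R\Gamma(X_L,\Z(n))\to R\Gamma_\et(X_L,\Z(n))$ has no cohomology in degrees below $n+2$. By Galois descent, $H^i(G,N\otimes R\Gamma(X_L,\Z(n)))=H^i_\et(X,N(n))$ for $i\le n+1$, and
\begin{equation}\label{desc}
H^{n+2}\big(G,N\otimes R\Gamma(X_L,\Z(n))\big)=\ker\Big(H^{n+2}_\et(X,N(n))\to N\otimes H^0\big(X_L,\mathcal H^{n+1}(\Q/\Z(n))\big)\Big).
\end{equation}
For $X=\mathrm{Spec}\,F$ we denote this group by $H^{n+2}(L/F,N(n))$. It equals $H^2(G,N)$ for $n=0$ and $H^2(G,N\otimes L^*)$ for $n=1$. The map $\kappa$ is split injective as a map of abelian groups, so $J_q\subset H^{5-q}(L/F,\Lambda^q\widehat S(3-q))$.

\section{Main results}

\subsection{Motivic cohomology of coflasque tori}

\begin{lem}\label{chow}
We have $\CH^2(S)=0$ and $2\,\CH^3(S)=0$, and $\CH^3(S)$ is a quotient of $A^1(S,K_2^M)$.
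\end{lem}
\begin{proof}
We first show that $K_0(S)=\Z$; compare \cite{MP}. The torus $P$ is a $T$-stable open subset of a linear representation of $T$. By homotopy invariance and localization in equivariant $K$-theory \cite{Th}, the representation ring of $T$ surjects onto $K_0^T(P)=K_0(S)$. An irreducible representation of $T$ corresponds to the $\Gamma$-orbit of a character $\chi$. Since $S$ is coflasque, $\chi$ lifts to a character of $P$ with the same stabilizer. Hence the representation extends to $P$, and the associated vector bundle on $S=P/T$ is trivial.

For a subvariety $Z$ of codimension $i>0$ we get $0=c_i(\mathcal O_Z)=(-1)^{i-1}(i-1)!\,[Z]$, by \cite[\S15.3]{Fu}. This proves the first two claims.

In the Brown--Gersten--Quillen spectral sequence, $E_2^{3,-3}=\CH^3(S)$ and $E_\infty^{3,-3}=0$. The differentials leaving $E^{0,-1}$ vanish, because units lift to $K_1(S)$. So $d_2:A^1(S,K_2^M)\to\CH^3(S)$ is onto.
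\end{proof}

For a torus $R$ split by $L$, let $\mathbf H(R)$ be the group of classes in $H^5_\et(R,\Z(3))$ that vanish at the point $1$ and over $L(R)$. It contains $H^5(R,\Z(3))$. Let $s\in H^1_\et(R,R_*(1))$ be the class of the identity map of $R$.

\begin{lem}\label{dec}
The following statements hold, naturally in $R$.
\begin{enumerate}
\item[(i)] There is an extension of $G$-modules $0\to\Lambda^2\widehat R\otimes L^*\to W(R)\to\Lambda^3\widehat R\to0$ and an exact sequence $H^4(L/F,\widehat R(2))\to\mathbf H(R)\to H^2(G,W(R))$.
\item[(ii)] The map $(\alpha_q)\mapsto\sum_q\alpha_q\cup s^{\cup q}$ is an isomorphism
\[
\bigoplus_{q=1}^3H^{5-q}\big(L/F,\Lambda^q\widehat R(3-q)\big)[\tfrac16]\xrightarrow{\ \sim\ }\mathbf H(R)[\tfrac16].
\]
\item[(iii)] There is an exact sequence $H^1(G,\widehat R\otimes L^*)\to A^1(R,K_2^M)\to H^1(G,\Lambda^2\widehat R)$.
\end{enumerate}
\end{lem}
\begin{proof}
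Put $C(n)=R\Gamma(L,\Z(n))$. Let $\bar C(n)$ be the complement of $C(n)$ in $R\Gamma(R_L,\Z(n))$ defined by the point $1$. By \eqref{desc}, $\mathbf H(R)=H^5(G,\bar C(3))$. By \eqref{Gm}, the motivic cohomology of $R_L$ is free over that of $L$, on the symbols $\{\chi_{i_1},\dots,\chi_{i_q}\}$ with $i_1<\dots<i_q$, where $(\chi_i)$ is a basis of $\widehat R$.

Consequently the $G$-equivariant product map $\widehat R\otimes C(2)[-1]\to\bar C(3)$ is injective on cohomology, and its cone has a single cohomology group $W(R)$, in degree $3$. Since $\{\chi,\chi\}=\{\chi,-1\}$, the symbols $\{\chi,\chi',a\}$ with $a\in L^*$ span a submodule $\Lambda^2\widehat R\otimes L^*$ of $W(R)$, with quotient $\Lambda^3\widehat R$. This proves (i).

The map in (ii) is induced by the morphism $\bigoplus_q\Lambda^q\widehat R\otimes C(3-q)[-q]\to\bar C(3)$ given by antisymmetrization followed by the product. On the three layers just described, it is multiplication by $1$, $2$ and $6$. Its cone thus has bounded cohomology killed by a power of $6$, which proves (ii).

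In the same way, $\bar C(2)$ has a single cohomology group, in degree $2$, and this group is an extension of $\Lambda^2\widehat R$ by $\widehat R\otimes L^*$. As $A^1(R,K_2^M)=H^3_\et(R,\Z(2))=H^3(G,\bar C(2))$, we obtain (iii).
\end{proof}

\subsection{Invariants of degree $4$}

Let $B\subset\mathbf H(S)$ be the subgroup of classes $x$ such that, for every field $K/F$, the evaluation map $S(K)\to H^5_\et(K,\Z(3))$ factors through $H^1(K,T)$.

\begin{prop}\label{lift}
There is an exact sequence
\[
0\to A^2(S,K_3^M)\to B\to\Inv^4(T,\Q/\Z(3))_{norm}\to\CH^3(S),
\]
whose last term is killed by $2$.
\end{prop}
\begin{proof}
A normalized invariant is given by a section of $\mathcal H^4(\Q/\Z(3))$ on $S$. This section vanishes at $1$, and it vanishes over $L(S)$ because $T_L$ is split. So any lift of it to $H^5_\et(S,\Z(3))$ lies in $B$. The classes in $H^5(S,\Z(3))=A^2(S,K^M_3)$ vanish at all points of $S$, so they also lie in $B$. Now apply \eqref{BL} and Lemma \ref{chow}.
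\end{proof}

\begin{proof}[Proof of Theorem A]
(a) By Proposition \ref{lift}, it suffices to show that Lemma \ref{dec}(ii) identifies $\bigoplus_qJ_q[\frac16]$ with $B[\frac16]$. We invert $6$ throughout (a) and (b).

Let $\alpha\in J_q$, $s\in S(K)$ and $u\in P(K)$. In additive notation, $\alpha\cup(s+\pi u)^{\cup q}-\alpha\cup s^{\cup q}$ is a sum of products, each with at least one factor $\pi u$. When one argument of the determinant pairing is taken from $P_*$, the pairing factors through $\kappa$. Each of these products therefore vanishes, and $\alpha\cup s^{\cup q}\in B$.

Conversely, let $x=\sum_q\alpha_q\cup s^{\cup q}\in B$. Let $\lambda$ be an element of a permutation basis of $P_*$, and $E\subset L$ its field of definition. Consider the homomorphisms
\[
\mu_\lambda,\ p_2:\Gm\times S_E\to S_E,\qquad\mu_\lambda(t,s)=\pi(\lambda(t))\,s .
\]
The class $z=\mu_\lambda^*x-p_2^*x$ vanishes at the generic point, so it lies in $H^5(\Gm\times S_E,\Z(3))$. Since $\CH^2(S_E)=0$ by Lemma \ref{chow}, formula \eqref{Gm} shows that $z$ comes from $S_E$. Its restriction to $t=1$ is zero, hence $z=0$.

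Apply Lemma \ref{dec}(ii) to the $E$-torus $\Gm\times S_E$. It shows that $(\alpha_q)_E$ has the same image under the two maps
\[
\Lambda^q\widehat S\longrightarrow\Lambda^q(\Z\oplus\widehat S)=\Lambda^q\widehat S\oplus\Lambda^{q-1}\widehat S
\]
induced by $\mu_\lambda$ and $p_2$. Their difference is the contraction with $\pi\lambda$. By Shapiro's lemma, these contractions of $\alpha_q$ are the components of $\kappa(\alpha_q)$. So $\alpha_q\in J_q$.

(b) Suppose that $x=\sum_q\alpha_q\cup s^{\cup q}$ lies in $H^5(S,\Z(3))$. Cocharacters $\lambda_1,\dots,\lambda_q\in S_*(E)$, with $E\subset L$, define a homomorphism $\Gm^q\to S_E$. The pull-back of $x$ lies in $H^5(\Gm^q,\Z(3))=0$. By Lemma \ref{dec}(ii), the pairing of $(\alpha_q)_E$ with $\lambda_1\otimes\dots\otimes\lambda_q$ is zero. By Shapiro's lemma, $\alpha_q$ is then killed by the map $\Lambda^q\widehat S\to\widehat S^{\otimes q}\to(\widehat{P'})^{\otimes q}$. There is a map $\widehat{P'}\to\widehat S$ that restricts to $e(T)$ on $\widehat S$, so $q!\,e(T)^q\alpha_q=0$.

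(c) Let $F$ be local or global. The torus with cocharacter lattice $\widehat S$ is flasque. So $H^1(G,\widehat S\otimes L^*)$ is finite, by the Tate--Nakayama theorem in the local case and by \cite[Th\'eor\`eme 1]{CTS} in the global case. By Lemmas \ref{chow} and \ref{dec}(iii), $\CH^3(S)$ is finite. It remains to prove that $B$ is finite, for which we use Lemma \ref{dec}(i).

The group $H^2(G,\Lambda^3\widehat S)$ is finite. So is $H^4(L/F,\widehat S(2))\subset H^3(F,\widehat S\otimes\Q/\Z(2))$. Indeed, away from the characteristic only real places contribute to $H^3$. In characteristic $p$ the sheaves $W_n\Omega^2_{\log}$ vanish on $\mathrm{Spec}\,F$, since $[F:F^p]=p$. If $F$ is local, $H^2(G,\Lambda^2\widehat S\otimes L^*)$ is finite by the Tate--Nakayama theorem, and we are done.

Now let $F$ be global and $T$ flasque. For $x$ in a subgroup of finite index of $B$, the image of $x$ in $H^2(G,W(S))$ comes from some $\beta\in H^2(G,\Lambda^2\widehat S\otimes L^*)$. We show that $\beta$ lies in a fixed finite group.

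Let $E\subset L$ and $\lambda_1,\lambda_2\in S_*(E)$. Since $H^1(E,T_*)=0$, the corresponding map $\Gm^2\to S_E$ lifts to $P_E$. The pull-back of $x$ to $\Gm^2$ therefore vanishes at the generic point, so it is zero. As $W(\Gm^2)=L^*$, the pairing of $\beta_E$ with $\lambda_1\otimes\lambda_2$ is zero.

Let $H\subset G$ be cyclic. Then $\widehat S$ is a direct summand of a permutation $H$-lattice $N$. The cokernel $\Sym^2N$ of $\Lambda^2N\to N\otimes N$ is a permutation lattice. By Hilbert's Theorem 90, the map
\[
H^2(H,\Lambda^2\widehat S\otimes L^*)\to H^2(H,N\otimes N\otimes L^*)
\]
is injective. Its components are pairings of the kind just considered, so $\beta$ restricts to zero on $H$.

Thus $\beta$ is locally trivial at every place unramified in $L$. By the Tate--Nakayama theorem, the local groups at the remaining places are finite. So is the kernel of the total localization map, which is a quotient of $\widehat H^{-1}(G,\Lambda^2\widehat S)$.
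\end{proof}

\begin{cor}\label{corI}
Suppose that $\mathrm{char}\,F=0$. After inverting $6$, the image of $\bar H^5_\et(BT,\Z(3))$ in \eqref{DL} is $\theta(J_1)\oplus\theta(J_2)$, and $\theta(J_3)$ maps isomorphically onto $I$. In particular $I[\frac1{6e(T)}]\simeq J_3[\frac1{6e(T)}]$.
\end{cor}
\begin{proof}
Let $\psi$ be the endomorphism of \eqref{DL} induced by squaring on $T$. It acts on $\theta(J_q)$ by $2^q$. By \cite{DL} there is a natural exact sequence
\[
H^2(F,\widehat T\otimes\Q/\Z(2))\to\bar H^5_\et(BT,\Z(3))\to(\Sym^2\widehat T\otimes F_{sep}^*)^\Gamma,
\]
so $(\psi-2)(\psi-4)$ kills the middle group. On the representation ring of $T$, the map $\psi$ is the second Adams operation. The additive characteristic class $c_1^3-3c_1c_2+3c_3$ maps this ring onto a subgroup of $\CH^3(BT)$ containing $6\,\CH^3(BT)$. Hence $\psi=8$ on $I[\frac16]$. The differences between $2$, $4$ and $8$ are units in $\Z[\frac16]$, and we conclude by Theorem A.
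\end{proof}

\subsection{Invariants of arbitrary degree}

In this subsection $M$ is a cycle module on which $6$ is invertible. Let $R$ be a torus, $x\in A^0(R,M)$ and $\lambda\in R_*(E)$. By localization and homotopy invariance, $A^0(\Gm\times R_E,M)=A^0(R_E,M)\oplus\{t\}A^0(R_E,M)$. So there is a unique class $\partial_\lambda x\in A^0(R_E,M)$ such that
\[
x(\lambda(t)s)=x(s)+\{t\}\,(\partial_\lambda x)(s).
\]
Applying this formula twice gives
\[
x(\lambda(t)\nu(t')s)=\big(x+\{t\}\partial_\lambda x+\{t'\}\partial_\nu x+\{t,t'\}\partial_\nu\partial_\lambda x\big)(s).
\]
The symbol $\{t,t\}$ is killed by $2$, so setting $t=t'$ gives $\partial_{\lambda+\nu}=\partial_\lambda+\partial_\nu$. Setting $\lambda=\nu$ gives $\partial_\lambda^2=0$. Therefore
\[
r_q(x)(\lambda_1,\dots,\lambda_q)=(\partial_{\lambda_q}\cdots\partial_{\lambda_1}x)(1)\in M(E)
\]
is multi-additive and alternating. It commutes with restriction and is natural in $R$.

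For a finite $\Gamma$-set $X$, let $F_X$ be the corresponding \'etale algebra, and let $M(X)$ be the sum of the groups $M(E)$ over the factors $E$ of $F_X$. We write objects over $F_X$ as families indexed by $i\in X$. The torus $P_X=R_{F_X/F}\Gm$ has coordinates $s_i$, with dual basis of cocharacters $e_i$, and we put $\partial_i=\partial_{e_i}$. Let $X^{(q)}$ be the set of $q$-tuples of distinct elements of $X$. For $x\in A^0(P_X,M)$, the values $r_q(x)(e_{i_1},\dots,e_{i_q})$ form an element $m_q(x)\in M(X^{(q)})$. It is skew, meaning that the symmetric group acts on it by the sign.

\begin{lem}\label{qt}
The map $x\mapsto(m_q(x))_{q\ge0}$ is a bijection from $A^0(P_X,M)$ to the group of sequences of skew elements $m_q\in M(X^{(q)})$.
\end{lem}
\begin{proof}
We use induction on $|X|$, over all base fields. The torus $P_X$ is the complement of a normal crossing divisor $Z$ in an affine space $V$. The locus where exactly one coordinate vanishes is the torus $P_{X\setminus\{i\}}$ over $F_X$. The locus where exactly two vanish has an \'etale double cover by the torus $P_{X\setminus\{i,j\}}$ over $F_{X^{(2)}}$.

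Over $F_X$ we can write $x=a_i+\{s_i\}\partial_ix$, with $a_i$ and $\partial_ix$ independent of $s_i$. So the residue of $x$ along $Z$ is $(\partial_ix)_i$. Since $A^0(V,M)=M(F)$ and $A^1(V,M)=0$, the residue identifies $A^0(P_X,M)/M(F)$ with the group of classes $y=(y_i)$ at the generic points of $Z$ that have zero boundary in the cycle complex of $Z$. Along the double locus, this boundary is the corestriction of $(\partial_jy_i)$ from the double cover. As $2$ is invertible, it vanishes if and only if its restriction to that cover does. We obtain an exact sequence
\[
0\to M(F)\to A^0(P_X,M)\to A^0(P_{X\setminus\{i\}},M)\to A^0(P_{X\setminus\{i,j\}},M),
\]
in which the last two maps are $x\mapsto(\partial_ix)$ and $(y_i)\mapsto(\partial_jy_i+\partial_iy_j)$.

By induction over $F_X$, a class $y$ amounts to a sequence of elements $m_q\in M(X^{(q)})$, $q\ge1$, that are skew in the last $q-1$ indices. By induction over $F_{X^{(2)}}$, the last map kills $y$ if and only if these elements are also skew in the first two indices. Finally, $m_0(x)=x(1)$ splits off $M(F)$.
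\end{proof}

\begin{lem}\label{key}
Let $R$ be a torus, $E/F$ a finite separable extension, $\lambda\in R_*(E)$ and $x\in A^0(R,M)$. Then $\partial_{\cores\lambda}\,x=\cores_{E/F}(\partial_\lambda x)$.
\end{lem}
\begin{proof}
We may localize $M$ at a prime $p\ge5$. Both sides are compatible with base change, and restriction to an extension of degree prime to $p$ is injective. So we may assume that $E/F$ is a tower of cyclic extensions of degree $p$, and that $F$ has characteristic $p$ or contains a primitive $p$-th root of unity $\zeta$. By transitivity we may assume that $E/F$ is cyclic of degree $p$.

Write $E=F_X$ with $X=\Z/p$, and let $\delta=\sum_ie_i$. There is a homomorphism $\varphi:P_X\to R$ with $\varphi e_0=\lambda$, and then $\varphi\delta=\cores\lambda$. Extend scalars to $F(R)$, and consider the class $y(u)=x(\varphi(u)s)$, where $s$ is the generic point of $R$. This reduces us to proving that
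\begin{equation}\label{star}
(\partial_\delta y)(1)=\cores_{E/F}\big((\partial_0y)(1)\big)\qquad\text{for all }y\in A^0(P_X,M).
\end{equation}

This is clear for constant $y$. If $y=\cores_{E/F}y'$, then both sides equal $\cores_{E/F}\sum_i(\partial_iy')(1)$. For $0<q<p$, all factors of $F_{X^{(q)}}$ are isomorphic to $E$ and $q!$ is invertible. So every skew element of $M(X^{(q)})$ is the corestriction of a skew element over $E$. By Lemma \ref{qt} we may therefore assume that $m_q(y)=0$ for all $q<p$. By the same lemma over $E$,
\[
\partial_0y=\{s_1,\dots,s_{p-1}\}\,m\qquad\text{for some }m\in M(E).
\]
The right side of \eqref{star} is then zero.

Let $w=w_0$ generate $E/F$, with conjugates $w_i$. Evaluate $y$ at the point $t-w\in P_X(F(t))=E(t)^*$. The resulting element of $M(F(t))$ is unramified on the affine line, except at the closed point $t=w$. There the residue field is $E$ and the residue is $\sigma m$, where
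\[
\sigma=\{w-w_1,\dots,w-w_{p-1}\}\in K^M_{p-1}(E).
\]
We also have $y(t-w)=y(1-w/t)+\{t\}(\partial_\delta y)(1-w/t)$, so the residue at infinity is $-(\partial_\delta y)(1)$. The reciprocity law \cite[Proposition 2.2]{Ro} gives $(\partial_\delta y)(1)=\cores_{E/F}(\sigma m)$.

It remains to choose $w$ so that $\sigma=0$. In characteristic $p$, take $w_i=w+i$; then $w-w_{p-1}=1$. Otherwise take $w_i=\zeta^iw$, and put $a_i=w-w_i$. Then $a_{p-i}=-\zeta^{-i}a_i$, so $\{a_i,a_{p-i}\}=-i\{a_i,\zeta\}$. Since $p\ge5$, the indices $1,2,p-2,p-1$ are distinct. Hence $\sigma$ is a multiple of $\{\zeta,\zeta\}$, which is killed by both $2$ and $p$.
\end{proof}

By Lemma \ref{key}, each $r_q(x)$ satisfies the projection formula. We obtain a natural map
\[
r:A^0(R,M_n)\to\bigoplus_{q\ge0}\Alt^q(R_*,M_{n-q}),
\]
in which the terms with $q>\dim R$ are zero.

\begin{prop}\label{special}
Suppose that multiplication by an integer $e\ge 1$ on $R$ factors through a quasi-trivial torus, and that $e$ is invertible on $M$. Then $r$ is bijective.
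\end{prop}
\begin{proof}
First let $R=P_X$. Each group $R_*(E)$ is generated by corestrictions of the cocharacters $e_i$. Applying the projection formula in each variable, we see that $f\in\Alt^q(R_*,M)$ is determined by the skew element $(f(e_{i_1},\dots,e_{i_q}))$ of $M(X^{(q)})$. The composite of $r$ with this injection is bijective by Lemma \ref{qt}. So $r$ is bijective.

In general write $[e]=b\circ a$, with $a:R\to P_X$ and $b:P_X\to R$. The map $[e]^*$ acts on $\Alt^q$ by the unit $e^q$. So every form is $a^*b^*f$ for some $f$. Writing $b^*f=r(y)$, we see that it equals $r(a^*y)$. If $r(x)=0$, then $b^*x=0$, so $[e]^*x=0$. Corestriction along the isogeny $[e]$ gives $e^{\dim R}x=0$, and thus $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $x\in A^0(S,M)$. The equality $r(\mu^*x)=r(p_2^*x)$ on $P\times S$ holds if and only if each $r_q(x)$ factors through $S_*(E)/\pi P_*(E)=H^1(E,T_*)$. By Lemma \ref{bal}, this defines $r$ on $\Inv(T,M)$. Proposition \ref{special}, applied to $S$ and to $P\times S$, now gives (b).

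For (a), recall that the $R$-trivial points of $S(K)$ form the image of $P'(K)$ \cite[Th\'eor\`eme 2]{CTS}. The class $x$ vanishes on them for all $K$ if and only if its pull-back $x'$ to $P'$ is zero. By Proposition \ref{special} this means that $r(x')=0$. That is equivalent to $r(x)=0$, because the maps $P'_*(E)\to S_*(E)$ are onto.

For (c), note that $\pi$ lifts to $P'$, by the same surjectivity. So the connecting map $S(K)\to H^1(K,Q)$ factors through $H^1(K,T)$. Let $k$ be the order of its value at the generic point of $S$. Multiplication by $k$ on $S$ then lifts to a rational map $S\dashrightarrow P'$. This gives a $G$-map $\widehat{P'}\to L(S)^*/L^*$ which is multiplication by $k$ on $\widehat S$. The sequence
\[
0\to\widehat S\to L(S)^*/L^*\to\mathrm{Div}(S_L)\to0
\]
splits, since $\widehat S$ is coflasque and $\mathrm{Div}(S_L)$ is a permutation module. Hence $e(T)$ divides $k$, and so does $p$.

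Let $p^c$ be the $p$-part of $|G|$. The group $H^1(K,Q)$ is killed by $|G|$, so the Kummer map $H^1(K,Q)\to H^2(K,Q[p^c])$ is injective on its $p$-primary part. We obtain a nonzero invariant of $T$ with values in the Galois cohomology cycle module $M_n(K)=H^n(K,Q[p^c]\otimes\mu_{p^c}^{\otimes(n-2)})$. It vanishes on $R$-trivial points, so it lies in the kernel of $r$ by (a).
\end{proof}

\subsection{Unramified cohomology}

For a torus $R$, let $\bar H^4_{nr}(F(R),\Q/\Z(3))$ be the unramified cohomology group of $F(R)/F$ modulo the constants $H^4(F,\Q/\Z(3))$.

\begin{cor}\label{cornr}
Let $R$ be a torus over an arbitrary field $F$, and let $1\to T\to P_0\to R\to1$ be a flasque resolution. With $S$ and $J_q$ attached to $T$ as above, there is an exact sequence
\[
0\to A^2(S,K_3^M)[\tfrac16]\to(J_1\oplus J_2\oplus J_3)[\tfrac16]\to\bar H^4_{nr}(F(R),\Q/\Z(3))[\tfrac16]\to0 .
\]
If $F$ is a local or global field, then $\bar H^4_{nr}(F(R),\Q/\Z(3))$ is finite.
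\end{cor}
\begin{proof}
By \cite[Theorem 5.7]{BM}, $\bar H^4_{nr}(F(R),\Q/\Z(3))\simeq\Inv^4(T,\Q/\Z(3))_{norm}$. Apply Theorem A.
\end{proof}

\section{Examples}

We apply the two theorems to products of norm one tori and to relative Brauer groups.

\begin{exa*}
Let $E/F$ be a finite separable extension and $T=(R^{(1)}_{E/F}\Gm)^k$. We may take $S=\Gm^k$, so $e(T)=1$. An element of $\Alt^q(S_*,M)$ is a homomorphism $\Lambda^q\Z^k\to M(F)$. For $q\ge1$, it factors through $H^1(-,T_*)$ exactly when its values die in $M(E)$. If $6$ is invertible on $M$, Theorem B gives
\[
\Inv(T,M_n)_{norm}\simeq\bigoplus_{q=1}^k\ker\big(M_{n-q}(F)\to M_{n-q}(E)\big)^{\oplus\binom kq}.
\]

Suppose that $\mathrm{char}\,F=0$, that $k=3$, and that $E/F$ is cyclic of prime degree $p\ge5$, with character $\chi\in H^1(F,\Q/\Z)=H^2(F,\Z)$. Then $J_3$ is generated by $\chi$. By Corollary \ref{corI}, $I[\frac16]\simeq\Z/p$, generated by the image of the invariant $(a,b,c)\mapsto\chi\cup\{a,b,c\}$. So $I$ can have $p$-torsion for every $p\ge5$, whereas the example in \cite{DL} is $2$-primary. This also shows that \cite[Proposition 4.2]{DL}, according to which $\CH^3(BT)$ would be torsion-free for these tori, needs to be corrected. We have not used that proposition.
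\end{exa*}

\begin{exa*}
Let $L/F$ be any finite Galois extension and $T=R_{L/F}\Gm/\Gm$. Then $H^1(K,T)$ is the group of Brauer classes over $K$ that are split by $K\otimes_FL$, and $\widehat T$ is the augmentation ideal of $\Z[G]$. Take for $\widehat P$ a free $\Z[G]$-module mapping onto $\widehat T$. The kernel $\widehat S$ is coflasque, because $H^1(H,\widehat S)=\widehat H^{-1}(H,\Z)=0$ for all $H\subset G$.

Invert $6$ and let $q\in\{2,3\}$. There are exact sequences
\begin{gather*}
0\to\Sym^q\widehat T\to\Sym^q\Z[G]\to\Sym^{q-1}\Z[G]\to0,\\
0\to\Lambda^q\widehat S\to\Lambda^q\widehat P\to\Lambda^{q-1}\widehat P\otimes\widehat T\to\dots\to\Sym^q\widehat T\to0 .
\end{gather*}
The symmetric and exterior powers of a free $G$-module in degrees $1$ to $3$ are projective, being direct summands of tensor powers. So $\Sym^q\widehat T$ is projective, and then so is $\Lambda^q\widehat S$. Hence $J_2[\frac16]=J_3[\frac16]=0$. On the other hand,
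\[
J_1\simeq H^3_\et(F,\widehat T(2))\simeq K_2(F)/N_{L/F}K_2(L).
\]
By Theorem A, every normalized degree $4$ invariant of order prime to $6$ of central simple algebras split by $L$ has the form $A\mapsto x\cup[A]$ with $x\in K_2(F)$. No hypothesis on $G$ or on $e(T)$ is needed.
\end{exa*}

\end{document}
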